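\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\dist}{dist}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\title{\bf A short proof of the partition characterisation of graphs\\
quasi-isometric to graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distel [arXiv:2512.21946] proved that every graph $c$-quasi-isometric to a graph of treewidth at most $k$ can be partitioned into sets of weak diameter at most $4(k+1)c^2+c$ so that the quotient has treewidth at most $k$, and likewise for pathwidth. We give a short, self-contained proof with the same bounds. It passes a list of at most $k+1$ balls down a tree-decomposition, and assigns each vertex to the first ball that contains it.
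\end{abstract}

\section{Introduction}

Let $G$ be a graph and $T$ a tree. A \defn{$T$-decomposition} of $G$ is a family $(J_t:t\in V(T))$ of subsets of $V(G)$, its \defn{bags}, such that every edge has both ends in some bag and, for every vertex $v$, the set $\{t:v\in J_t\}$ induces a nonempty subtree $T_v$ of $T$. Its \defn{width} is $\max_t|J_t|-1$. Minimising the width over all trees $T$ gives the \defn{treewidth} of $G$, and minimising over paths gives the \defn{pathwidth}.

This paper concerns graphs that resemble a graph of small treewidth at large scales. Given a real $c\geq1$, we say that $G$ is \defn{$c$-quasi-isometric} to a graph $H$ if there is a map $\phi:V(G)\to V(H)$ such that every vertex of $H$ is within distance $c$ of the image of $\phi$, and for all $u,v\in V(G)$,
\[
\dist_G(u,v)\leq c\dist_H(\phi(u),\phi(v))+c
\quad\text{and}\quad
\dist_H(\phi(u),\phi(v))\leq c\dist_G(u,v)+c.
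\]
The \defn{weak diameter} in $G$ of a set $S\subseteq V(G)$ is the supremum of $\dist_G(u,v)$ over $u,v\in S$. Nguyen, Scott and Seymour~\cite{NSS} and, independently, Hickingbotham~\cite{Hickingbotham} showed that being quasi-isometric to a graph of bounded treewidth is equivalent, up to the constants, to having a tree-decomposition in which every bag is a union of boundedly many sets of bounded weak diameter.

Distel~\cite{Distel} found a second characterisation. A \defn{partition} $\mathcal P$ of $G$ divides $V(G)$ into disjoint \defn{parts}, and is \defn{proper} if none of them is empty. The \defn{quotient} $G/\mathcal P$ has the parts as its vertices, two parts being adjacent when an edge of $G$ joins them. If $\mathcal P$ is proper and its parts have bounded weak diameter, then it is easy to see that $G$ is quasi-isometric to $G/\mathcal P$ (see~\cite{Hickingbotham}). Distel proved the following converse, in which the treewidth does not increase at all.

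\begin{theorem}[Distel~\cite{Distel}]
\label{thm:tw}
For every real $c\geq1$ and integer $k\geq0$, every graph $G$ that is $c$-quasi-isometric to a graph of treewidth at most $k$ has a proper partition $\mathcal P$, into parts of weak diameter at most $4(k+1)c^2+c$ in $G$, such that $G/\mathcal P$ has treewidth at most $k$.
\end{theorem}

\begin{theorem}[Distel~\cite{Distel}]
\label{thm:pw}
Theorem~\ref{thm:tw} remains true when both occurrences of `treewidth' are replaced by `pathwidth'.
\end{theorem}

The only earlier proof that we know of is the original one, whose main construction is verified through fourteen claims. We give a proof whose main construction, together with its verification, takes about a page. It retains Distel's central idea, a ranked set of centres whose radii depend on their ranks, but uses different rules for choosing the centres and for assigning vertices to them. Section~\ref{sec:explanation} says what is inherited and what is new.

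\section{Preliminaries}

Graphs may be infinite or disconnected, and vertices in different components are at distance $\infty$. We call the vertices of $T$ \defn{nodes}. In a rooted tree, each node counts as its own ancestor and its own descendant. We need one standard property of tree-decompositions.

\begin{lemma}
\label{lem:sep}
Let $(J_t:t\in V(T))$ be a $T$-decomposition of $G$, let $Q$ be a path in $G$ from $J_{t_1}$ to $J_{t_2}$, and let $R$ be the path in $T$ from $t_1$ to $t_2$. Then $Q$ meets $J_t$ for every node $t$ of $R$, and meets $J_s\cap J_t$ for every edge $st$ of $R$.
\end{lemma}

\begin{proof}
Consecutive vertices of $Q$ have intersecting subtrees, so $\bigcup_{z\in V(Q)}T_z$ is connected. It contains $t_1$ and $t_2$, and hence every node and edge of $R$.
\end{proof}

\section{Compressing Partitions}

We use the following notion from~\cite{Distel}. Let $A$ be a graph, and let $(P_x:x\in V(A))$ be a partition of a graph $G$ indexed by $V(A)$, with empty parts allowed. It is \defn{$\ell$-compressing} if, whenever $u\in P_x$ and $v\in P_y$ satisfy $\dist_G(u,v)\leq\ell$, either $x=y$ or $xy\in E(A)$.

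The next result is the main technical theorem of~\cite{Distel} (Theorems~7 and~9 there), slightly strengthened: the bound $|B_t|\leq|J_t|$ replaces $|B_t|\leq k+1$.

\begin{theorem}
\label{thm:compress}
Let $\ell\geq0$ be real, and let $(J_t:t\in V(T))$ be a $T$-decomposition of a graph $G$ with width at most $k$. Then there are a graph $A$, a $T$-decomposition $(B_t:t\in V(T))$ of $A$ with $|B_t|\leq|J_t|$ for all $t$, and an $\ell$-compressing partition $(P_x:x\in V(A))$ of $G$ into parts of weak diameter at most $2(k+1)\ell$ in $G$.
\end{theorem}

The two characterisations follow by pulling back along the quasi-isometry, as in~\cite{Distel}.

\begin{proof}[Proof of Theorems~\ref{thm:tw} and~\ref{thm:pw}]
Let $\phi$ witness that $G$ is $c$-quasi-isometric to $H$, where $H$ has a $T$-decomposition of width at most $k$. Apply Theorem~\ref{thm:compress} to $H$ with $\ell:=2c$, and let $\mathcal P$ consist of the nonempty sets $\phi^{-1}(P_x)$. Two vertices in the same part of $\mathcal P$ are at distance at most $c\cdot2(k+1)\ell+c=4(k+1)c^2+c$ in $G$. If $uv\in E(G)$, then $\dist_H(\phi(u),\phi(v))\leq2c=\ell$, so $G/\mathcal P$ is isomorphic to a subgraph of $A$. Hence $G/\mathcal P$ has a $T$-decomposition of width at most $k$. The tree $T$ is unchanged, so this proves both theorems.
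\end{proof}

\section{Proof Explanation}
\label{sec:explanation}

Each bag $B_t$ will be an ordered list of vertices of $G$, thought of as centres of balls with radii $(k+1)\ell,k\ell,(k-1)\ell,\dots$ in that order. When we pass from a node to a child, each vertex shared by the two bags of $G$ selects the ball that reaches furthest past it. The other centres are dropped, and the vertices that are new at the child join the end of the list. A vertex is assigned to the first ball that contains it.

Suppose that $v$ is assigned to $x$, while a nearby vertex $u$ is still unassigned. So long as $x$ and all the centres ahead of it survive, $x$ is there to share a list with the centre of $u$. When one of them is dropped, $v$ lies in the ball of a survivor, which cannot be ahead of $x$. That survivor moves forward, so its radius grows by at least $\ell$, and it captures $u$ before any new centre can.

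The rank-dependent radii, the selection by distance plus $\ell$ times rank, and the preference for older centres are all due to Distel~\cite{Distel}. Assigning vertices to the first ball containing them is the standard `ball carving' method; see~\cite{AGGNT,Filtser} for uses in graphs of bounded treewidth. Growing the surviving clusters when an older one is cut off also appears in the buffered cop decompositions of Chang et al.~\cite{Chang}. Our simplification comes from three changes to Distel's construction.
\begin{enumerate}
\item \emph{Every vertex becomes a centre.} In~\cite{Distel}, a vertex becomes a centre only if it lies outside certain inner `security' zones, which must be maintained alongside the balls. We need no such zones, at the harmless cost of some empty parts.
\item \emph{Radii are counted down from $k+1$,} rather than from the current number of centres. The lists may then shrink, so they need no padding, and each vertex of $J_t$ simply accounts for at most one entry of $B_t$.
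\item \emph{The first ball wins.} In~\cite{Distel}, a vertex goes to the oldest centre that covers it at any stage on its branch, and the analysis follows the `leak' of each discarded centre. With our rule it suffices to examine one step: the first at which an initial segment of the list changes.
\end{enumerate}

\section{Proof}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Root $T$ at a node $r$. For $v\in V(G)$, let $r(v)$ be the node of $T_v$ nearest to $r$.

We construct each $B_t$ as a list, working down from the root. Let $B_r$ list $J_r$ in any order. Suppose that $B_t=(x_0,\dots,x_m)$ is defined and $s$ is a child of $t$. Each $z\in J_s\cap J_t$ \defn{selects} one entry $x_i$ that minimises $\dist_G(x_i,z)+i\ell$, breaking ties arbitrarily. The selected entries are \defn{kept} and the others are \defn{dropped}. Let $B_s$ consist of the kept entries in their existing order, followed by the vertices of $J_s\setminus J_t$ in any order.

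By induction, $B_t$ is nonempty whenever $J_t$ is, so the selections can be made; and clearly $|B_t|\leq|J_t|\leq k+1$. A vertex $x$ joins the list at $r(x)$, and at any other node it can only be inherited from the parent. So the nodes whose lists contain $x$ induce a subtree with top node $r(x)$, and no list repeats an entry. Thus $(B_t:t\in V(T))$ is a $T$-decomposition of the graph $A$ on $V(G)$ in which distinct vertices are adjacent when some list contains both.

If $B_t=(x_0,\dots,x_m)$, then the \defn{ball} of $x_i$ at $t$ is
\[
\{v\in V(G):\dist_G(x_i,v)\leq(k+1-i)\ell\}.
\]
Its radius is between $\ell$ and $(k+1)\ell$. Given $v\in V(G)$, read the lists along the path from $r$ to $r(v)$, each from left to right, and stop at the first entry whose ball contains $v$. There is one, since $v$ is itself an entry of $B_{r(v)}$. Call this entry $a(v)$, and say that $v$ is \defn{assigned} at the node where we stop. Let $P_x:=\{v:a(v)=x\}$. Every vertex of $P_x$ is within distance $(k+1)\ell$ of $x$, so $P_x$ has weak diameter at most $2(k+1)\ell$.

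It remains to show that this partition is $\ell$-compressing. We first check that, below a child, the kept balls cover everything that the whole list did.

\begin{claim}
\label{cl:cover}
Let $s$ be a child of $t$, and let $v\in V(G)$ be such that $r(v)$ is a descendant of $s$. If $v$ is in some ball at $t$, then $v$ is in the ball at $t$ of an entry that is kept in $B_s$.
\end{claim}

\begin{proof}
Say $B_t=(x_0,\dots,x_m)$ and $v$ is in the ball of $x_i$. Since $r(x_i)$ is an ancestor of $t$, Lemma~\ref{lem:sep} gives a vertex $z\in J_s\cap J_t$ on a shortest path from $x_i$ to $v$. If $z$ selects $x_j$, then
\[
\dist_G(x_j,v)+j\ell\leq\dist_G(x_j,z)+j\ell+\dist_G(z,v)\leq\dist_G(x_i,v)+i\ell\leq(k+1)\ell.\qedhere
\]
\end{proof}

\begin{claim}
\label{cl:common}
If $\dist_G(u,v)\leq\ell$, then some list contains both $a(u)$ and $a(v)$.
\end{claim}

\begin{proof}
Let $w$ be the lowest common ancestor of $r(u)$ and $r(v)$. By Lemma~\ref{lem:sep}, a shortest path from $u$ to $v$ contains some $z\in J_w$. The node $r(z)$ is an ancestor of $w$, and the ball of $z$ at $r(z)$ contains both $u$ and $v$. So $u$ and $v$ are both assigned at ancestors of $w$. Say $v$ is assigned at $p$ and $u$ at $q$, where by symmetry $p$ is an ancestor of $q$.

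Let $x_0,\dots,x_i$ be the initial segment of $B_p$ ending with $x_i=a(v)$. If $B_q$ also begins with this segment, then it contains both $a(u)$ and $a(v)$. Otherwise, the path from $p$ to $q$ contains a node $t$ and a child $s$ of $t$ such that $B_t=(x_0,\dots,x_i,\dots,x_m)$ begins with this segment and $B_s$ does not. So one of $x_0,\dots,x_i$ is dropped in passing from $t$ to $s$.

The balls of $x_0,\dots,x_i$ are the same at $t$ as at $p$, so $v$ is in the last of them and in none of the others. Hence, by Claim~\ref{cl:cover}, $v$ is in the ball at $t$ of a kept entry $x_j$ with $j\geq i$. Some entry ahead of $x_j$ is dropped, so the radius of its ball is at least $\ell$ larger at $s$ than at $t$. Thus the ball of $x_j$ at $s$ contains $u$. Since $u$ is not assigned above $s$, it follows that $a(u)$ is $x_j$ or is ahead of $x_j$ in $B_s$. All such entries come from $B_t$, so $B_t$ contains both $a(u)$ and $x_i=a(v)$.
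\end{proof}

By Claim~\ref{cl:common} and the definition of $A$, the partition $(P_x:x\in V(A))$ is $\ell$-compressing.
\end{proof}

\end{document}
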